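\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bounded polynomials on a surface]
{A direct proof of finite generation for bounded polynomials on a
surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


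\begin{abstract}
Let $V$ be a connected normal affine surface over $\R$, and let
$S\subset V(\R)$ be semi-algebraic and regular at infinity. Plaumann
and Scheiderer showed that the polynomials bounded on $S$ form a
finitely generated $\R$-algebra. They relied on resolution of
singularities and on Zariski's theorem on Hilbert's fourteenth
problem. We give a short proof that assumes neither. It uses Puiseux
series, coverings of a product of punctured discs, and textbook
commutative algebra. We also verify by hand that the theorem fails in
dimension three.
\end{abstract}

\maketitle

\section*{Introduction}

Can the polynomials that are bounded on a given semi-algebraic set be
generated by finitely many among them? More precisely, let $V$ be an
affine $\R$-variety and $S\subset V(\R)$ a semi-algebraic set. The
question is whether
$$B_V(S)=\{f\in\R[V]\colon f\text{ is bounded on }S\}$$
is a finitely generated $\R$-algebra.

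For $S=V(\R)$ these rings were investigated by Becker and Powers
\cite{BP}. Plaumann and Scheiderer \cite[Thm.~5.12]{PS} answered the
question positively for normal surfaces and sets that are regular at
infinity. Their proof resolves the singularities at infinity of a
projective completion of $V$, and then applies embedded resolution to
the boundary of $S$ together with the curve at infinity. An argument
in the real spectrum identifies $B_V(S)$ with the ring of regular
functions on an open part of the resulting surface. This ring is
finitely generated by a theorem of Zariski \cite{Z2}, which is
quoted.

Later, Michalska \cite{Mi} and Mondal and Netzer \cite{MN} described
boundedness on subsets of $\R^2$ by Puiseux expansions; for test
curves in $\R^n$ see \cite{GM}. Krug \cite{Kr} extended the
description by regular functions to all dimensions. Counterexamples
to finite generation in $\R^3$ appear in \cite{Kr} and \cite{MN}.
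Zariski's theorem has a ring-theoretic proof due to Nagata
\cite{N1,N2}, and related finiteness results for surfaces are proved
in \cite{Br} and \cite{Sc}.

Much of the difficulty lies in Zariski's theorem. Indeed, by
\cite[Thm.~4.11]{PS}, the result on bounded polynomials implies it
for all real normal quasi-projective surfaces. We therefore prove the
form of it that is needed, as well as the reduction to it.

Our argument works with valuations of the function field, and no
completion of $V$ is constructed. We first show that finitely many
divisorial valuations decide whether a polynomial is bounded on $S$
(Thm.~\ref{vals}). Their restrictions to a rational subfield can be
listed in advance from the Puiseux roots of one polynomial. For this
reason we only have to follow one sequence of points to infinity at a
time, and one explicit substitution takes the place of both
resolutions. This is a reduced form of Jung's method \cite{Ju}, and
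the valuations on the list are of the kind used in \cite{MN}.

We then show that a ring $B$ cut out of $\R[V]$ by finitely many
divisorial valuations is finitely generated (Thm.~\ref{zar}). In the
main case we find a normal finitely generated subalgebra $A$ and an
element $h$ with $B=A+hB\subset A[1/h]$, and we show that one further
element generates $B$ over $A$. The plan of approximating $B$ by
normal affine subrings and passing to complete local rings goes back
to Nagata. The filtration in Step~2 is familiar from the theory of
Krull domains (compare \cite[\S12]{Ma}).

The paper is arranged as follows. Section~1 fixes terminology.
Sections 2 and~3 contain the two halves of the proof and are
independent of each other. In Section~4 we deduce the theorem
(Thm.~\ref{main}) and give an explicit counterexample in dimension
three.

\section{Notation and conventions}

\begin{lab}
The ground field is $\R$ throughout. A variety is a reduced separated
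scheme of finite type, and $V(\R)$, $V(\C)$ carry the euclidean
topology. As in \cite{PS}, a semi-algebraic set $S\subset V(\R)$ is
\emph{regular} if it lies in the closure of the interior of
$S\cap V_\reg(\R)$. It is \emph{regular at infinity} if it is the
union of a regular and a relatively compact semi-algebraic set. A
normal surface has only finitely many singular points, so all its
open semi-algebraic sets are regular at infinity. The ring $B_V(S)$
does not change if we discard a relatively compact part of $S$ or
replace $S$ by a dense subset.
\end{lab}

\begin{lab}\label{divs}
Let $K$ be a finitely generated field of transcendence degree two
over $\R$. A valuation $v$ of $K/\R$ is \emph{divisorial} if it is
discrete of rank one and its residue field is transcendental over
$\R$. We normalize its value group to be $\Z$ and write $\cO_v$ for
its valuation ring. In a finite extension of such fields, a valuation
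has finitely many extensions, and each of them is divisorial if and
only if the original valuation is.

Let $A$ be a normal finitely generated $\R$-algebra with
$\Quot(A)=K$. The primes of height one of $A$ define divisorial
valuations, and $A$ is the intersection of their rings. For finitely
many of these valuations, any prescribed non-negative values are
attained by some element of $A$. These facts, and the basic
properties of adic completion used below, can be found in \cite{Ma}.
\end{lab}

\section{Bounded polynomials and valuations}

\begin{lab}\label{crit}
We begin in the plane. Fix $0\ne\delta\in\R[x,y]$. By the
Newton--Puiseux theorem there is $N\ge1$ such that
$$\delta(t^N,y)=\delta_0(t)\prod_b\bigl(y-b(t)\bigr)^{m_b}.$$
Here $0\ne\delta_0\in\R[t]$, and $b$ runs through a finite set of
convergent complex Laurent series, called the \emph{roots}. This set
is stable under conjugation.

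Consider pairs $(a,k)$ with $k\ge0$, $a\in\R[t]$ and $\deg(a)<k$.
Call such a pair \emph{critical} if it is $(0,0)$, or if two distinct
roots are congruent to $a$ modulo $t^k$. Distinct roots agree only to
finite order, so there are finitely many critical pairs. For each of
them put
$$u_{a,k}=\frac{y-a(t)}{t^k},$$
and let $w_{a,k}$ be the $t$-adic valuation of
$\R(t,y)=\R(u_{a,k})(t)$ over $\R(u_{a,k})$. It is divisorial.
\end{lab}

Braces will denote rings of convergent power series.

\begin{lem}\label{chart}
Let $(t_n,y_n)$ be a bounded sequence in $\R^2$ with $0<t_n\to0$ and
$\delta(t_n^N,y_n)\ne0$. After passing to a subsequence, there is an
injective substitution $\R[t,y]\to\R\{r,s\}$ with the following
properties:
\begin{enumerate}
\item
$(t_n,y_n)$ is the value of $(t,y)$ at a point $(r_n,s_n)$, where
$r_n,s_n$ are positive and tend to zero;
\item
$\delta(t^N,y)$ is a monomial in $r,s$ times a unit;
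\item
if one of the valuations $\ord_r$, $\ord_s$ is positive on $t$, then
it restricts to $w_{a,k}$ for some critical pair $(a,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the critical pairs for which $u_{a,k}(t_n,y_n)$ has a
convergent subsequence, choose one with $k$ maximal. (The pair
$(0,0)$ qualifies.) Pass to this subsequence, let $\lambda\in\R$ be
the limit, and put $a'=a+\lambda t^k$. Call a root \emph{close} if it
is congruent to $a'$ modulo $t^{k+1}$. We substitute
$$y=c(t)\pm t^ks,$$
where $t$ and the real series $c\equiv a'\pmod{t^{k+1}}$ are chosen
as follows.
\begin{itemize}
\item[(i)]
If $(a',k+1)$ is critical, put $t=rs$ and $c=a'$. In this case
$|u_{a',k+1}(t_n,y_n)|\to\infty$, by the maximality of $k$.
\item[(ii)]
Otherwise put $t=r$. There is at most one close root. If there is
one, it equals its conjugate, and we take it for $c$. If there is
none, take $c=a'+\mu t^{k+1}$, with $\mu\in\R$ such that
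$c(t_n)\ne y_n$ for all $n$.
\end{itemize}
The Jacobian does not vanish identically, so the substitution is
injective. In both cases $y_n\ne c(t_n)$ for large $n$, and we choose
the sign and a subsequence so that $s_n>0$. Then $s_n\to0$ by the
choice of $\lambda$. Moreover $r_n$ equals
$|u_{a',k+1}(t_n,y_n)|^{-1}$ in case (i) and $t_n$ in case (ii). This
proves~(1).

For (2), consider a factor $y-b=(c-b)\pm t^ks$. If $b$ is not close,
then $m=\ord_t(c-b)\le k$, and the factor is $t^m$ times a unit. If
$b$ is close, the factor is $t^ks$ times a unit, since $c-b$ is
divisible by $t^krs$ in case (i) and is zero in case~(ii).

Finally, $u_{a,k}$ restricts to the non-constant function
$\lambda\pm s$ on the axis $r=0$. So $\ord_r$ is trivial on
$\R(u_{a,k})$, and it restricts to $w_{a,k}$. The valuation $\ord_s$
is positive on $t$ only in case (i). There $u_{a',k+1}=\pm1/r$, so
$\ord_s$ restricts to $w_{a',k+1}$.
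\end{proof}

\begin{thm}\label{vals}
Let $V$ be an irreducible affine surface over $\R$, and let
$S\subset V(\R)$ be semi-algebraic and regular at infinity. Then
$B_V(S)$ is the intersection of $\R[V]$ with finitely many divisorial
valuation rings of $K=\R(V)$.
\end{thm}

\begin{proof}
Write $B=B_V(S)$. We may assume that $S$ is regular and not
relatively compact. Let $z_1,\dots,z_m$ generate $\R[V]$, and put
$\rho=1+\sum z_i^2$. Being unbounded on $S$, the function $\rho$ is
transcendental over $\R$. Choose $z_j$ transcendental over
$\R(\rho)$, and put $x=1/\rho$, $y=z_j/\rho$. Then $0<x\le1$ and
$|y|\le1$ on $V(\R)$, and $d=[K:\R(x,y)]$ is finite.

For suitable $0\ne\delta\in\R[x,y]$, the ring $\R[V][x,1/\delta]$ is
finite and \'etale over $\R[x,y,1/\delta]$ and contains the inverses
of the non-zero polynomials in a description of $S$. It is the
coordinate ring of an open set $U\subset V$, and
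$$(x,y)\colon U(\C)\to\{\delta\ne0\}\subset\C^2$$
is a covering with $d$ sheets. The set $S\cap U(\R)$ is a union of
connected components of $U(\R)$. It is dense in $S$, because $S$ is
regular and a proper subvariety is nowhere dense in the manifold
$V_\reg(\R)$. So we may assume $S\subset U(\R)$.

Apply \ref{crit} to $\delta$, and embed $\R(x,y)$ in $\R(t,y)$ by
$x=t^N$. Restrict the valuations $w_{a,k}$ to $\R(x,y)$ and extend
them to $K$ in all possible ways. This gives a finite set $\Sigma$ of
divisorial valuations. It suffices to find, for each
$f\in\R[V]\smallsetminus B$, some $v\in\Sigma$ with $B\subset\cO_v$
and $v(f)<0$. For then $B$ is cut out by those $v\in\Sigma$ that
satisfy $B\subset\cO_v$.

Choose $p_n\in S$ with $|f(p_n)|\to\infty$. For some $l\ge1$ the
function $x^lf$ is bounded on $V(\R)$, so $x(p_n)\to0$. Apply Lemma
\ref{chart} to $t_n=x(p_n)^{1/N}$ and $y_n=y(p_n)$, and then
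substitute
$$r=\sigma^{d!},\qquad s=\tau^{d!}.$$
For a small punctured disc $\Delta^*$ we obtain a holomorphic map
$\varphi\colon(\Delta^*)^2\to\{\delta\ne0\}$,
$(\sigma,\tau)\mapsto(x,y)$. The pull-back of our covering by
$\varphi$ is trivial, since the two generators of the fundamental
group act as $d!$-th powers of permutations of $d$ letters. Hence
$\varphi$ has $d$ holomorphic lifts $(\Delta^*)^2\to U(\C)$. One of
them, say $\psi$, maps $(r_n^{1/d!},s_n^{1/d!})$ to $p_n$ for
infinitely many $n$.

Let $Q$ be the positive real quadrant of $(\Delta^*)^2$. On $Q$, the
map $\psi$ and its conjugate are lifts of $\varphi$ that agree at a
point, so they coincide. Thus $\psi(Q)$ is a connected subset of
$U(\R)$ that meets $S$, and therefore $\psi(Q)\subset S$.

If $g\in\R[U]$, then some $\delta^ig$ is integral over $\R[x,y]$. So
$(\delta^ig)\circ\psi$ is bounded near the origin, and it extends
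holomorphically across the axes by Riemann's extension theorem. By
\ref{chart}(2), composition with $\psi$ is therefore a homomorphism
$$\R[U]\to\C\{\sigma,\tau\}[(\sigma\tau)^{-1}].$$
It is injective on $\R[x,y]$, hence on the domain $\R[U]$, which is
algebraic over $\R[x,y]$. So $\ord_\sigma$ and $\ord_\tau$ induce
valuations of $K$.

A series in $\C\{\sigma,\tau\}[(\sigma\tau)^{-1}]$ is bounded on $Q$
near the origin if and only if both its orders are non-negative.
(If, say, $\ord_\sigma$ is negative, fix a small $\tau>0$ where the
leading coefficient is non-zero, and let $\sigma\to0$.) Hence both
valuations are non-negative on $B$ and on $x^lf$, while one of them,
say $v$, is negative on $f$. It follows that $v(x)>0$. By
\ref{chart}(3), the normalization of $v$ belongs to~$\Sigma$.
\end{proof}

\section{Intersections of valuation rings}

We first settle the well-known case of transcendence degree one.

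\begin{lem}\label{dimone}
Let $R$ be a finitely generated $\R$-algebra which is a domain. Every
subalgebra $C\subset R$ of transcendence degree at most one is
finitely generated.
\end{lem}

\begin{proof}
If $C$ is algebraic over $\R$, it is $\R$ or $\C$. Otherwise let
$z\in C$ be transcendental, and let $\fq$ be an ideal of $R$ maximal
with $\fq\cap\R[z]=0$. Then $R/\fq$ is a domain of transcendence
degree one, by the Nullstellensatz over $\R(z)$. Also $\fq\cap C=0$,
since $C$ is algebraic over $\R[z]$. So we may assume that
$L=\Quot(R)$ is a function field in one variable.

The generators of $R$ have finitely many poles. Hence only finitely
many places of $L$ are poles of elements of $C$. A real vector space
is not a finite union of proper subspaces, so some $y\in C$ has a
pole at all these places. Then $C$ is an $\R[y]$-submodule of the
integral closure of $\R[y]$ in $L$, which is a finite module.
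\end{proof}

\begin{thm}[Zariski]\label{zar}
Let $R$ be a normal finitely generated $\R$-algebra which is a domain
of dimension two. The intersection $B$ of $R$ with finitely many
divisorial valuation rings of $K=\Quot(R)$ is finitely generated.
\end{thm}

\begin{proof}
By Lemma \ref{dimone} we may assume that $K$ is algebraic over $B$.
Since $B$ is integrally closed in $K$, this gives $\Quot(B)=K$. By
finiteness of normalization, every finite subset of $B$ lies in a
normal finitely generated subalgebra $A\subset B$ with $\Quot(A)=K$.
We fix such an $A$, and we will enlarge it three times within this
class.

Choose $0\ne h\in A$ with $R\subset A[1/h]$. The ring
$T=A[1/h]=R[1/h]$ is unaffected by enlarging $A$. Now $R$ is cut out
of $T$ by the valuations of its finitely many height one primes
containing $h$. So we can write
$$B=T\cap\cO_{v_1}\cap\dots\cap\cO_{v_r}$$
with divisorial $v_i$, none of which can be omitted. We may assume
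$r\ge1$. Each $e_i=v_i(h)$ is positive, as otherwise
$T\subset\cO_{v_i}$. Put $\fp_i=\{a\in A\colon v_i(a)>0\}$.

\smallskip
\emph{Step 1. For all sufficiently large $A$, each $\fp_i$ has height
one and $A_{\fp_i}=\cO_{v_i}$.}

Since $v_i$ cannot be omitted, there is $f\in T$ with
$v_i(f)<0\le v_j(f)$ for all $j\ne i$. Then $u=f^{e_i}h^{-v_i(f)}$
satisfies $v_i(u)=0<v_j(u)$ for $j\ne i$. Choose $a,b\in A$ such that
$a/b$ is a unit of $\cO_{v_i}$ with transcendental residue, and put
$m=v_i(a)=v_i(b)$. For large $n$, the elements
$$a^{e_i}h^{-m}u^n\quad\text{and}\quad b^{e_i}h^{-m}u^n$$
lie in $B$ and are units of $\cO_{v_i}$. Their quotient is
$(a/b)^{e_i}$, so one of them has transcendental residue. Once $A$
contains that element, the non-zero prime $\fp_i$ is not maximal.
Then $A_{\fp_i}$ is a discrete valuation ring of $K$ contained in
$\cO_{v_i}$, hence equal to it.

\smallskip
\emph{Step 2. For all sufficiently large $A$ we have $B=A+hB$.}

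Choose $s\in A$ that lies in no $\fp_i$, but in every other height
one prime containing $h$. Then $B\subset A[1/s]$ by normality. So the
image $B_i$ of $B$ in the residue field of $v_i$ lies in
$(A/\fp_i)[1/s]$, and it is finitely generated by Lemma \ref{dimone}.
Enlarge $A$ so that it maps onto every $B_i$.

For integers $0\le n_j\le e_j$ consider the $A$-module
$$M(n_1,\dots,n_r)=\{f\in T\colon v_j(f)\ge n_j\text{ for all }j\}.$$
We pass from $B=M(0,\dots,0)$ to $hB=M(e_1,\dots,e_r)$ by raising one
index by one at a time. Suppose that $M'$ arises from
$M=M(n_1,\dots,n_r)$ by raising $n_i$. By \ref{divs} there is
$a\in A$ with $v_j(a)=e_j-n_j$ for all $j$. Multiplication by $a/h$
maps $M$ into $B$ and embeds $M/M'$ in $B_i=A/\fp_i$. Hence $B/hB$ is
a finite $A$-module, and it suffices to enlarge $A$ by
representatives of its generators.

\smallskip
\emph{Step 3. Let $I=A\cap hB$. Then $IA_\fm=hA_\fm$ for every
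maximal ideal $\fm\supset I$ of~$A$.}

As $I$ contains a power of $\fp_1\cdots\fp_r$, the ideal $\fm$
contains some $\fp=\fp_i$. The completion $\wh A$ of $A_\fm$ is
faithfully flat over $A_\fm$, so it has a prime $\fq$ lying over
$\fp$. Let $g\in I$. Using $B=A+hB$ repeatedly, we find
$a_1,a_2,\dots\in A$ with
$$g-a_1h-\dots-a_{n-1}h^{n-1}\in h^nB\subset h^nA_\fp
\qquad(n\ge1).$$
So the image of $\wh g=g-\sum_{j\ge1}a_jh^j\in\wh A$ in $\wh A_\fq$
is divisible by every power of $h\in\fq$. By Krull's intersection
theorem this image is zero. But $\wh A$ is a domain (Lemma
\ref{anirr} below), so $\wh g=0$. Therefore
$g\in h\wh A\cap A_\fm=hA_\fm$.

\smallskip
\emph{Step 4. There is $c\in I$ with $B=A[c/h]$.}

By Step 3, no maximal ideal of $A$ contains both $I$ and $(hA:I)$. So
there is $c\in I$ with $(1-c)I\subset hA$. Clearly $c/h\in B$. Given
$b\in B$, choose $n\ge1$ with $h^nb\in A$. Then $h^nb\in I$, so
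$h^{n-1}(1-c)b\in A$. Repeating this, we get $(1-c)^nb\in A$. On the
other hand,
$$c^nb=(c/h)^n\,h^nb\in A[c/h].$$
Since $c^n$ and $(1-c)^n$ generate the unit ideal of $A$, it follows
that $b\in A[c/h]$.
\end{proof}

Step 3 used the analytic irreducibility of normal varieties
\cite{Z1}. For surfaces over $\R$ the standard argument takes only a
few lines, so we include it.

\begin{lem}\label{anirr}
Let $A$ be the coordinate ring of a connected normal affine surface
over $\R$. Its completion $\wh A$ at a maximal ideal $\fm$ is a
domain.
\end{lem}

\begin{proof}
Write $A=P/\fa$ with $P=\R[X_1,\dots,X_n]$. Then
$\wh A=\wh P/\fa\wh P$, where the completion $\wh P$ is a regular
local ring to which the derivations $\partial/\partial X_j$ extend.
A non-maximal prime $\fq\supset\fa$ of $\wh P$ lies over a point of
codimension at most one in $\Spec(A)$, hence over a smooth point.
There $\fa$ is generated by $n-2$ polynomials whose Jacobian matrix
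has rank $n-2$ modulo $\fq$. Since derivations map $\fq^2$ into
$\fq$, these polynomials are part of a regular system of parameters
of $\wh P_\fq$. So $\wh A$ is regular at all non-maximal primes. Like
$A_\fm$, it has dimension and depth two. By Serre's criterion
\cite[Thm.~23.8]{Ma} it is a normal local ring, hence a domain.
\end{proof}

\section{Finite generation of the ring of bounded polynomials}

The two preceding sections combine to give the theorem.

\begin{thm}[Plaumann--Scheiderer]\label{main}
Let $V$ be a connected normal affine $\R$-variety of dimension at
most two. If $S\subset V(\R)$ is semi-algebraic and regular at
infinity, then $B_V(S)$ is a finitely generated $\R$-algebra.
\end{thm}

\begin{proof}
For $\dim(V)\le1$ this is Lemma \ref{dimone}. For $\dim(V)=2$, apply
Theorem \ref{vals} and then Theorem \ref{zar} with $R=\R[V]$.
\end{proof}

The dimension bound is sharp by \cite[Cor.~5.14]{PS}, where a
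counterexample is derived from a threefold of Vakil \cite{Va} through
a general realization theorem. Keeping Vakil's idea, one can write
down the inequalities directly.

\begin{prop}
There are a non-singular affine threefold $V$ over $\R$ and a
regular, basic closed semi-algebraic set $S\subset V(\R)$ such that
$B_V(S)$ is not noetherian.
\end{prop}

\begin{proof}
Let $E$ be the elliptic curve $y^2=x^3+1$, with origin $O$ at
infinity. Since $E(\R)$ is uncountable, it contains a point
$P=(x_0,y_0)$ of infinite order. Put $C=E\smallsetminus\{O,P\}$ and
$$q=(x-x_0)^2+(y-y_0)^2,\qquad w=1+x^2.$$
Both functions are positive on $C(\R)$. The orders of $q$ at $P$ and
$O$ are $2$ and $-6$, and those of $w$ are $0$ and $-4$. Let
$V=C\times\A^2$, with coordinates $s,t$ on $\A^2$, and consider the
regular set
$$S=\{ws^2\le q,\ wt^2\le1\}\subset V(\R).$$

Rescale the fibres of $S\to C(\R)$ to $[-1,1]^2$. Since all norms on
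a finite-dimensional space are equivalent, a polynomial
$\sum g_{ij}s^it^j$ with $g_{ij}\in\R[C]$ is bounded on $S$ if and
only if each $g_{ij}^2q^i/w^{i+j}$ is bounded on $C(\R)$. As $E(\R)$
is compact, this means that these functions have no pole at $P$
or~$O$. Thus
$$B_V(S)=\bigoplus_{i,j\ge0}
H^0\bigl(E,\cO_E(iP+(2j-i)O)\bigr)\,s^it^j.$$
For $j=0$ and $i>0$ the summand is zero, since $P$ has infinite
order. For $j=1$ it has dimension two for every $i$, by
Riemann--Roch. In the grading by powers of $t$, the part of degree
zero is therefore $\R$, and the part of degree one has infinite
dimension. So the ideal spanned by the parts of positive degree is
not finitely generated.
\end{proof}

\begin{thebibliography}{MN}
\bibitem[Va]{Va}
R.~Vakil: An example of a nice variety whose ring of global sections
is not finitely generated. Unpublished note.
\end{thebibliography}

\end{document}
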